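\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cb}{\mathcal{C}_b}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\spn}{span}

\title[Regularity for linear parabolic rough PDEs]{A short proof of spatial
regularity for linear parabolic rough partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayer, Belomestny, Redmann, Riedel and Schoenmakers bounded the spatial
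derivatives of all orders of the Feynman--Kac solution to a linear parabolic
equation driven by a rough path. We give a short proof of their theorem and of
the underlying estimate for rough flows. A scaling symmetry reduces all
derivatives of the flow at once to Davie's estimate for bounded vector fields,
and one application of Girsanov's theorem gives the exponential moments. No
estimate for linear rough equations, no induction on the order and no Gaussian
isoperimetry is needed. The resulting bound is slightly sharper.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bW=(W,\mathbb W)$ be a deterministic geometric $\alpha$-H\"older rough
path over $\R^d$, with $1/3<\alpha\le1/2$. This note concerns the terminal
value problem on $[0,T]\times\R^n$
\begin{equation}\label{eq:rpde}
 -du=Lu\,dt+\sum_{i=1}^d\Gamma_iu\,d\bW^i,\qquad u(T,\cdot)=g,
\end{equation}
with operators
\[
 Lf=\tfrac12\trace(\sigma\sigma^\top D^2f)+\langle b,Df\rangle+cf,\qquad
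 \Gamma_if=\langle\beta_i,Df\rangle+\gamma_if .
\]
No ellipticity is assumed. The solution is an expectation over the flow of a
rough differential equation (RDE), driven by $\bW$ together with a Brownian
motion. Bayer, Belomestny, Redmann, Riedel and Schoenmakers \cite{BBRRS}
approximate it by regression, and their convergence rates rest on explicit
bounds for $D_x^ku$. Such bounds require \emph{integrable} estimates for the
higher derivatives of the flow. Our aim is to obtain these by an elementary
argument.

\subsection{Literature review}

The Feynman--Kac approach to \eqref{eq:rpde} was developed in
\cite{DOR,FH,DFS}. The standard bounds for derivatives of a flow driven by a
$p$-rough path $\bZ$ grow like $\exp(C\norm{\bZ}^p)$, which is not integrable
in the Brownian case. For the first derivative, Cass, Litterer and Lyons
\cite{CLL} replaced $\norm\bZ^p$ by the number $N$ of steps in a greedy
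partition, and controlled $N$ by Borell's isoperimetric inequality; see also
\cite{FR}. Diehl, Oberhauser and Riedel \cite{DOR} treated $N$ for the joint
lift of $\bW$ and a Brownian motion. Higher derivatives with respect to the
driver were estimated in \cite{CHLT}.

The proof in \cite{BBRRS} is an induction on the order of the derivative. It
uses controlled paths in $p$-variation, the linear estimates of \cite{FR} for
the Jacobian and its inverse, and variation of constants. The moments of $N$
are then derived from the generalized Fernique theorem of \cite{DOR}. Two other
routes should be mentioned. Bailleul and Catellier \cite[Section 4.2]{BC}
bound the derivatives of a flow on short intervals and compose these bounds by
Fa\`a di Bruno's formula. Bugini, Friz and Stannat \cite{BFS} obtain regular
solutions of \eqref{eq:rpde}, for less regular $\sigma$, from the theory of
rough stochastic differential equations and John--Nirenberg inequalities.

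We borrow the following ideas. Counting short intervals is the idea of
\cite{CLL}, and the behaviour of this count under a shift of the noise goes
back to \cite{CLL,DOR}. The local estimate is Davie's \cite{Davie}. A jet
equation that is localized and restarted on short intervals appears, for a
different purpose, in \cite{Wang}. Our change of measure is F\"ollmer's
\cite{Foellmer}, used as in the Bou\'e--Dupuis formula \cite{BD,Lehec}; the
closest use of entropy for rough paths that we know is Riedel's derivation of
Fernique estimates from transport inequalities \cite{Riedel}. What we add is
the rescaling argument of Section~\ref{sec:flow} and the direct use of this
change of measure on the count.

\subsection{Outline of the paper and main results}

Section~\ref{sec:rep} defines $u$, the joint lift $\bZ$ of $(t,B_t,W_t)$ and
its $p$-variation $\norm\bZ_I$ on an interval $I$. Let
$\hat b=b-\frac12\sum_iD\sigma_i\,\sigma_i$ be the Stratonovich drift, where
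$\sigma_i$ are the columns of $\sigma$. In Section~\ref{sec:reg} we prove the
regularity theorem \cite[Theorem 1.1 and Corollary 3.3]{BBRRS} in the following
form.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $1/\alpha<p<3$. Suppose that the $\Cb^{k+2}$-norms of
$\hat b,\sigma,\beta,\gamma$ and the $\Cb^k$-norm of $c$ are at most
$K\in(0,\infty)$. Suppose that $g$ is $k$ times differentiable, with
\begin{equation}\label{eq:g}
 |D^lg(x)|\le\zeta_1e^{\zeta_2|x|},\qquad 0\le l\le k,
\end{equation}
for some $\zeta_1,\zeta_2\ge0$. Then $u(t,\cdot)$ is $k$ times differentiable,
and it is of class $\mathcal C^k$ if $g$ is. For $1\le l\le k$,
\begin{equation}\label{eq:main}
 |D^l_xu(t,x)|\le\zeta_1e^{\zeta_2|x|}
 \exp\Big(\Lambda\big(1+K^pE\norm\bZ_{[t,T]}^p\big)+\Lambda^2K^2(T-t)\Big),
\end{equation}
where $\Lambda=C_1\zeta_2+C$ with constants $C_1=C_1(p)$ and $C=C(p,k)$. If
$c=0$ and $\gamma=0$, then \eqref{eq:g} is needed only for $l\ge1$.
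\end{theorem}

The conditions on $\hat b$ and $\sigma$ hold for some $K$ whenever
$b\in\Cb^{k+2}$ and $\sigma\in\Cb^{k+3}$. The flow estimate
\cite[Theorem 3.1]{BBRRS} is contained in Theorem~\ref{thm:flow}, and
Corollary~\ref{cor:form} puts \eqref{eq:main} into the form used in
\cite{BBRRS}.

The proof has two steps. First, the $k$-jet of the flow solves an RDE that is
invariant under multiplying the $j$th derivative by $\lambda^j$, for all $j$.
On a short interval, Davie's estimate shows that derivatives of size at most
$1$ stay below $2$. Taking $\lambda=1/2$ brings them back below $1$. Hence the
$j$th derivative is at most $2^{jq}$ after $q$ intervals. Second, Girsanov's
theorem bounds the exponential moments of $q$ in terms of $E\norm\bZ^p$.

Besides basic stochastic calculus, we quote two facts that \cite{BBRRS} also
quotes: the existence of the joint lift, and the qualitative statement that the
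flow is differentiable. All estimates for the flow and for the count are proved
here, Davie's in Appendix~\ref{app}. For completeness, Section~\ref{sec:regr}
gives a brief proof of the regression bound \cite[Theorem 1.2]{BBRRS}.

\begin{remark}
We refer throughout to the March 2018 version of \cite{BBRRS}. Read literally,
its statements need three corrections.
\begin{enumerate}
\item Its Theorem 1.1 asks only for $\gamma\in\Cb^k$, while its proof treats
$\gamma$ as part of a $\Cb^{k+2}$ vector field. The conclusion is false even
for $\gamma\in\Cb^{k+1}$ (Remark~\ref{rem:gamma}).
\item Its explicit bounds require the bound on the vector fields to be at least
$1$, since they fail when it is small (Remark~\ref{rem:small}). Ours hold for
every $K>0$.
\item Continuity of $D_x^ku$ requires that of $D^kg$, as $u(T,\cdot)=g$.
\end{enumerate}
\end{remark}

\section{Stochastic representation}\label{sec:rep}

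We use Euclidean norms on $\R^n$, operator norms for multilinear maps, and the
projective norm on tensor products. With these choices no constant depends on a
dimension. The $\Cb^l$-norm of $f$ is $\max_{j\le l}\sup|D^jf|$, and
$Y_{v,w}=Y_w-Y_v$ denotes an increment.

A \emph{control} is a continuous superadditive function $\omega(v,w)\ge0$,
$v\le w$, which vanishes on the diagonal. For a continuous weakly geometric
$p$-rough path $\bZ=(Z,\ZZ)$ over $\R^{\bar d}$, $2\le p<3$, put
\[
 |\bZ_{v,w}|=|Z_{v,w}|\vee|\ZZ_{v,w}|^{1/2},\qquad
 \norm\bZ_I^p=\sup_{(t_i)\subset I}\sum_i|\bZ_{t_i,t_{i+1}}|^p .
\]
Then $(v,w)\mapsto\norm\bZ_{[v,w]}^p$ is a control \cite[Chapter 5]{FV}.

Let $\mathcal E$ be a finite-dimensional normed space and let
$F\colon\mathcal E\to L(\R^{\bar d},\mathcal E)$ be of class $\mathcal C^2$.
Set $F^{[2]}(y)(a\otimes a')=\big(DF(y)[F(y)a]\big)a'$. A continuous path $Y$
\emph{solves} $dY=F(Y)\,d\bZ$ if
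\begin{equation}\label{eq:davie}
 R_{v,w}:=Y_{v,w}-F(Y_v)Z_{v,w}-F^{[2]}(Y_v)\ZZ_{v,w}
\end{equation}
satisfies $|R_{v,w}|\le\varpi(v,w)^{3/p}$ for some control $\varpi$. This is
Davie's formulation, which agrees with the usual ones \cite[Section 8.7]{FH}.

Now let $B$ be an $m$-dimensional Brownian motion and $1/\alpha<p<3$. The
\emph{joint lift} $\bZ$ of $Z_r=(r,B_r,W_r)$ has the following second level.
The $(W,W)$ block is $\mathbb W$, and the $(B,B)$ block consists of
Stratonovich integrals. The $(W,B)$ block consists of Wiener integrals, and the
$(B,W)$ block is obtained from it by integration by parts. Entries involving
time are Riemann--Stieltjes integrals. By \cite[Section 2]{DOR}, $\bZ$ is
almost surely a weakly geometric $p$-rough path, and
\begin{equation}\label{eq:kappa}
 \kappa_p(\delta,\bW):=E\exp\big(\delta\norm\bZ_{[t,T]}^2\big)<\infty
 \quad\text{for small }\delta>0 .
\end{equation}
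Theorem~\ref{thm:main} uses only the consequence $E\norm\bZ^p_{[t,T]}<\infty$.

Let $(X,A)$ be the solution of the RDE
\begin{equation}\label{eq:XA}
 dX=(\hat b,\sigma,\beta)(X)\,d\bZ,\quad dA=(0,0,\gamma)(X)\,d\bZ,\qquad
 (X_t,A_t)=(x,0),
\end{equation}
so that $A_T=\int_t^T\gamma(X_r)\,d\bW_r$. As in \cite{DFS,BBRRS}, by the
solution of \eqref{eq:rpde} we mean the function
\begin{equation}\label{eq:FK}
 u(t,x)=E\Big[g(X_T)\exp\Big(A_T+\int_t^Tc(X_r)\,dr\Big)\Big].
\end{equation}

\section{Regularity of the solution}\label{sec:reg}

\subsection{Higher order derivatives of RDE flows}\label{sec:flow}

In this subsection $\bZ$ is any weakly geometric $p$-rough path on $[s,T]$,
with $2\le p<3$. For $V\in\Cb^{k+2}(\R^n,L(\R^{\bar d},\R^n))$ consider
\begin{equation}\label{eq:rde}
 dX=V(X)\,d\bZ,\qquad X_s=x .
\end{equation}
Let $\mathcal E$ be the space of tuples $y=(y_0,\dots,y_k)$, where
$y_0\in\R^n$ and $y_j\colon(\R^n)^j\to\R^n$ is $j$-linear, with the norm
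$\max_j|y_j|$. Differentiating \eqref{eq:rde} formally produces the vector
field $F=(F_0,\dots,F_k)$ on $\mathcal E$ given by $F_0(y)=V(y_0)$ and
\begin{equation}\label{eq:F}
 F_j(y)(h_1,\dots,h_j)=\sum_{\{P_1,\dots,P_l\}}
 D^lV(y_0)\big(y_{|P_1|}(h_{P_1}),\dots,y_{|P_l|}(h_{P_l})\big).
\end{equation}
The sum runs over the partitions of $\{1,\dots,j\}$, and $h_P=(h_i)_{i\in P}$.

We quote the following classical fact, which contains no estimate.
\emph{Equation \eqref{eq:rde} has a unique solution, the map $x\mapsto X_t$ is
of class $\mathcal C^k$, and, with $X^{(j)}=D_x^jX$, the jet
$J=(X,X^{(1)},\dots,X^{(k)})$ solves}
\begin{equation}\label{eq:jet}
 dJ=F(J)\,d\bZ,\qquad J_s=(x,\mathrm{Id},0,\dots,0).
\end{equation}
See \cite[Chapter 11]{FV} or \cite[Section 8.9]{FH}. It is stated in this form
in \cite[Section 3.1]{BDFT} for H\"older rough paths, to which the general case
reduces by a time change.

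For $K>0$, let $\nu_K$ be the least number of intervals in a partition of
$[s,T]$ with $K\norm\bZ_I\le1$ for each interval $I$. Given a control $\omega$
and an interval $I$, cut $I$ each time that $\omega$, measured from the
previous cut, reaches $1$. Superadditivity gives:
\begin{equation}\label{eq:cut}
 \text{at most $\omega(I)$ cuts divide $I$ into pieces on which $\omega\le1$.}
\end{equation}
For $\omega=\norm\bZ^p$ and $I=[s,T]$, the number of these cuts is the quantity
$N$ of \cite{CLL,BBRRS}. Thus $\nu_1\le N+1$. Applying \eqref{eq:cut} within
each interval of a partition, we get for $a>0$
\begin{equation}\label{eq:count}
 \nu_{aK}\le(1+a^p)\,\nu_K,\qquad\text{and hence}\qquad
 \nu_K\le2(K\vee1)^p(N+1).
\end{equation}

The following form of Davie's estimate is proved in Appendix~\ref{app}. It
applies to any $\mathcal E$ and $F$ as in Section~\ref{sec:rep}.

\begin{lemma}\label{lem:davie}
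Let $\eps=(1-2^{1-3/p})/22$. Suppose that $Y$ solves $dY=F(Y)\,d\bZ$ on a
compact interval $I$, and stays in a convex set on which
$|F|,|DF|,|D^2F|\le K$. If $K\norm\bZ_I\le\eps$, then
$|Y_{v,w}|\le3K\norm\bZ_{[v,w]}$ for all $[v,w]\subset I$.
\end{lemma}

\begin{theorem}\label{thm:flow}
Let $\norm V_{\Cb^{k+2}}\le K$. There are constants $C_1=C_1(p)$ and
$C=C(p,k)$ such that, for all $x\in\R^n$, $s\le v\le w\le T$ and $1\le j\le k$,
\[
 |X_w-x|\le C_1\nu_K,\qquad |X^{(j)}_w|\le e^{C\nu_K},\qquad
 |X^{(j)}_{v,w}|\le CK\norm\bZ_{[v,w]}\,e^{C\nu_K}.
\]
In particular, after enlarging $C$,
\begin{equation}\label{eq:flowN}
 |X^{(k)}_{v,w}|\le CK\norm\bZ_{[v,w]}\exp\big(C(K\vee1)^p(N+1)\big).
\end{equation}
\end{theorem}

The two bounds of \cite[Theorem 3.1]{BBRRS} are \eqref{eq:flowN} and its
special case $v=s$.

\begin{proof}
Divide $[s,T]$ into $\nu_{K/\eps}\le(1+\eps^{-p})\nu_K$ intervals with
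$K\norm\bZ_I\le\eps$. By Lemma~\ref{lem:davie}, applied to $V$, the path $X$
moves by at most $3\eps$ on each. This is the first bound.

For the others we read two properties off \eqref{eq:F}.
\begin{enumerate}
\item[(a)] Let $\Delta_\lambda y=(y_0,\lambda y_1,\dots,\lambda^ky_k)$, for
$\lambda>0$. Since $|P_1|+\dots+|P_l|=j$, we have
$F\circ\Delta_\lambda=\Delta_\lambda F$, and therefore also
$F^{[2]}\circ\Delta_\lambda=\Delta_\lambda F^{[2]}$. So $\Delta_\lambda J$
solves $dY=F(Y)\,d\bZ$ as well.
\item[(b)] On the closed convex set
$\cS=\{y:|y_1|,\dots,|y_k|\le2\}$, the norms of $F$, $DF$ and $D^2F$ are at
most $K':=C_kK$, with $C_k$ depending only on $k$. Indeed, $y_0$ enters them
only through $V,\dots,D^{k+2}V$, and the other variables enter polynomially.
\end{enumerate}
By \eqref{eq:count} there is a partition $s=t_0<\dots<t_q=T$ with
$q\le C\nu_K$ and $K'\norm\bZ_{[t_i,t_{i+1}]}\le\eps$. Put
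$Y^i=\Delta_{2^{-i}}J$. We claim that $Y^i$ stays in $\cS$ during
$[t_i,t_{i+1}]$.

Suppose that the components of $Y^i_{t_i}$ of order $1,\dots,k$ have norm at
most $1$. This is true for $i=0$. As long as $Y^i$ remains in $\cS$ within
$[t_i,t_{i+1}]$, it moves by at most $3\eps<1$, by (a), (b) and
Lemma~\ref{lem:davie}. Being continuous, it cannot reach the boundary of $\cS$,
and so stays in $\cS$ up to time $t_{i+1}$. The components of
$Y^{i+1}_{t_{i+1}}=\Delta_{1/2}Y^i_{t_{i+1}}$ of order $1,\dots,k$ then have
norm at most $1$ again. This proves the claim.

Undoing the scaling in the claim and in Lemma~\ref{lem:davie}, we find for
$[v,w]\subset[t_i,t_{i+1}]$
\[
 |X^{(j)}_w|\le2\cdot2^{ij}\le2^{jq},\qquad
 |X^{(j)}_{v,w}|\le2^{ij}\cdot3K'\norm\bZ_{[v,w]} .
\]
For general $[v,w]$, split at the points $t_i$ and use
$\sum_{i<q}2^{ij}\le2^{jq}$. Finally, \eqref{eq:flowN} follows from
\eqref{eq:count}.
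\end{proof}

\subsection{Bounding the derivatives of $u$}

From now on $\bZ$ is the joint lift, and $\nu_K$ refers to the interval
$[t,T]$. It is a random variable: $\nu_K\le j$ means that the minimum of the
continuous function $\max_iK\norm\bZ_{[t_{i-1},t_i]}$ over
$t=t_0\le\dots\le t_j=T$ is at most $1$.

\begin{lemma}\label{lem:mgf}
For all $K,\lambda>0$,
\[
 \log Ee^{\lambda\nu_K}\le
 \lambda\big(1+(2K)^pE\norm\bZ_{[t,T]}^p\big)+2\lambda^2K^2(T-t).
\]
\end{lemma}

\begin{proof}
Work in the augmented filtration of $(B_{t,r})_{t\le r\le T}$. Fix
$j\in\mathbb N$, and put $\Phi=\lambda(\nu_K\wedge j)$ and
$dQ=e^\Phi dP/Ee^\Phi$. The density martingale $M$ of $Q$ is bounded and
bounded away from zero. By It\^o's representation theorem, $dM=M\,\dot h\cdot
dB$ for a predictable process $\dot h$, with $\int_t^T|\dot h|^2dr$ integrable
under both measures. Let $h=\int_t^\cdot\dot h\,dr$. By Girsanov's theorem,
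$\tilde B=B-h$ is a $Q$-Brownian motion (see \cite[Chapters V and VIII]{RY} for
both theorems). Since
$\Phi-\log Ee^\Phi=\log M_T=\int_t^T\dot h\cdot d\tilde B
+\frac12\int_t^T|\dot h|^2dr$, we obtain
\begin{equation}\label{eq:entropy}
 \log Ee^\Phi=E_Q\Big[\Phi-\frac12\int_t^T|\dot h_r|^2dr\Big].
\end{equation}

Let $\tilde\bZ$ be the joint lift built from $\tilde B$ under $Q$. As $\bW$ is
deterministic, the law of $\tilde\bZ$ under $Q$ is that of $\bZ$ under $P$.
Identify $h$ with $(0,h,0)$, so that $Z=\tilde Z+h$. Stochastic integrals are
bilinear and do not change under an equivalent change of measure. Hence, almost
surely,
\[
 \ZZ_{v,w}=\tilde\ZZ_{v,w}+\int_v^w\tilde Z_{v,r}\otimes dh_r
 +\int_v^wdh_r\otimes\tilde Z_{r,w}+\int_v^wh_{v,r}\otimes dh_r ,
\]
first for rational $v\le w$, and then for all by continuity. With
$a=\norm{\tilde\bZ}_{[v,w]}$ and $\ell=\int_v^w|\dot h|\,dr$, this gives
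$|\ZZ_{v,w}|\le a^2+2a\ell+\ell^2$, so that $|\bZ_{v,w}|\le a+\ell$. By
Minkowski's inequality and superadditivity,
\[
 \norm\bZ_I\le\norm{\tilde\bZ}_I+\int_I|\dot h_r|\,dr
 \qquad\text{for every interval }I .
\]
Apply \eqref{eq:cut} to the two controls $(2K\norm{\tilde\bZ}_I)^p$ and
$2K\int_I|\dot h|\,dr$, and make both sets of cuts. On every piece
$K\norm\bZ_I\le1$, whence
\[
 \nu_K\le1+\big(2K\norm{\tilde\bZ}_{[t,T]}\big)^p+2K\int_t^T|\dot h_r|\,dr .
\]
Insert this into \eqref{eq:entropy}, use
$2\lambda K|\dot h|-\frac12|\dot h|^2\le2\lambda^2K^2$, and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The vector field in \eqref{eq:XA} has $\Cb^{k+2}$-norm at most $4K$. Put
$\nu=\nu_{4K}\ge1$. Time is a coordinate of $Z$, so $K(T-t)\le\nu$. Let
$H=A_T+\int_t^Tc(X_r)\,dr$. Apply Theorem~\ref{thm:flow} to $(X,A)$, and
differentiate the last integral under the integral sign. This shows that $X_T$
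and $H$ are $\mathcal C^k$ functions of $x$, with
\[
 |X_T-x|\le C_1\nu,\qquad|H|\le C\nu,\qquad
 |D^j_xX_T|+|D_x^jH|\le e^{C\nu}\quad(1\le j\le k).
\]
Here and below, $C$ depends only on $p$ and $k$. By the chain and product
rules, $G(x)=g(X_T)e^H$ is $k$ times differentiable, and
\begin{equation}\label{eq:G}
 |D^lG(x)|\le\zeta_1e^{\zeta_2|x|}e^{\lambda\nu},\qquad
 \lambda=C_1\zeta_2+C,\quad0\le l\le k .
\end{equation}
By Lemma~\ref{lem:mgf},
\[
 \log Ee^{\lambda\nu}\le\lambda\big(1+(8K)^pE\norm\bZ_{[t,T]}^p\big)
 +32\lambda^2K^2(T-t)<\infty .
\]
So \eqref{eq:G} provides an integrable majorant, locally uniformly in $x$. The
mean value inequality and dominated convergence give $D^l_xu(t,x)=ED^lG(x)$ for
$l\le k$, and continuity of $D_x^ku$ in $x$ when $D^kg$ is continuous. The
bound \eqref{eq:main} follows with $\Lambda=8^p\lambda$.

If $c=0$ and $\gamma=0$, then $H=0$, and for $l\ge1$ only the derivatives of
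$g$ enter \eqref{eq:G}. In that case $G$ itself is integrable, because the
bound on $Dg$ forces $g$ to grow at most exponentially.
\end{proof}

The bound of \cite[Corollary 3.3]{BBRRS} is the following one, multiplied by a
further prefactor.

\begin{corollary}\label{cor:form}
In the setting of Theorem~\ref{thm:main}, let $K\ge1$ and
$\Lambda'=3^{p/2}\Lambda K^p$. For every $\delta$ as in \eqref{eq:kappa},
\[
 |D_x^ku(t,x)|\le\zeta_1e^{\zeta_2|x|}\exp\bigg(\Lambda'\Big(1+
 \Big(\frac{\log(2\kappa_p(\delta,\bW))}{\delta}\Big)^{p/2}
 +(T-t)\Lambda'\Big)\bigg).
\]
\end{corollary}

\begin{proof}
Write $\kappa=\kappa_p(\delta,\bW)\ge1$ and $\xi=\delta\norm\bZ^2_{[t,T]}$.
Markov's inequality gives $P(\xi>\log\kappa+r)\le e^{-r}$, so
$\norm\xi_{L^2}\le\log\kappa+\sqrt2\le3\log(2\kappa)$. Since $p/2\le2$, it
follows that $E\norm\bZ_{[t,T]}^p\le(3\log(2\kappa)/\delta)^{p/2}$. Now use
\eqref{eq:main} and $1\le K\le K^p$.
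\end{proof}

The next two remarks justify the corrections made in the introduction. They
play no part in the proofs.

\begin{remark}\label{rem:small}
One cannot replace $K\vee1$ by $K$ in \eqref{eq:flowN}. Take $Z_r=r$ on
$[0,T]$, $V=K\sin$, $x=0$ and $k=1$. Then $N\le T$ and $X_T^{(1)}=e^{KT}$. If
$CK^p<K$, this exceeds $1+CKT\exp(CK^p(T+1))$ for large $T$.

Likewise, Corollary~\ref{cor:form} fails for small $K$. Take $n=m=1$,
$\sigma\equiv K$, all other coefficients zero, and $g(x)=e^{\zeta x}$. Then
$D_x^ku(t,0)=\zeta^k\exp(\zeta^2K^2(T-t)/2)$. As $\zeta\to\infty$, the exponent
in the corollary grows only like a constant times $\zeta^2K^{2p}(T-t)$. This
example also shows that the last term in \eqref{eq:main} has the right order.
\end{remark}

\begin{remark}\label{rem:gamma}
Theorem~\ref{thm:main} fails for $\gamma\in\Cb^{k+1}$. Let
$2\alpha<\theta<1$ and
\[
 a_r=\sum_{j\ge1}2^{-j\theta}\sin(2^jr),\qquad
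 f(x)=\sum_{j\ge1}2^{-j(k+2-\theta)}\sin(2^jx).
\]
Then $a$ is $\theta$-H\"older and $f\in\Cb^{k+1}$. Let $d=2$, $W\equiv0$ and
$\mathbb W_{v,w}=a_{v,w}(e_1\otimes e_2-e_2\otimes e_1)$. This rough path is
weakly geometric and $\theta/2$-H\"older, hence geometric as an
$\alpha$-H\"older rough path. Take $n=1$, $T=2\pi$, $\sigma=c=0$, $b=g=1$,
$\beta=(1,0)$ and $\gamma=(0,f)$. For $t=0$ we have $X_r=x+r$, and
\eqref{eq:davie} yields
\[
 \log u(0,x)=\int_0^{2\pi}f'(x+r)\,da_r=-\int_0^{2\pi}a_rf''(x+r)\,dr
 =\pi\sum_{j\ge1}2^{-jk}\cos(2^jx).
\]
By the Riemann--Lebesgue lemma, this function is not of class $\mathcal C^k$.
\end{remark}

\section{Regression}\label{sec:regr}

Let $(\mathcal U_i,\mathcal V_i)$, $1\le i\le M$, be independent copies of
$(\mathcal U,\mathcal V)$. Here $\mathcal U$ has law $\mu$ and is independent
of $B$, and $\mathcal V$ is the random variable under the expectation in
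\eqref{eq:FK} with $x=\mathcal U$. Thus
$v(z):=u(t,z)=E[\mathcal V\mid\mathcal U=z]$. Let
$\psi=(\psi_1,\dots,\psi_q)^\top$ consist of linearly independent elements of
$L^2(\mu)$, with Gram matrix $\mathcal G$. The pseudo-regression estimator of
\cite{Anker,BBRRS} is
\[
 \tilde v(z)=\frac1M\sum_{i=1}^M\mathcal V_i\,
 \psi(\mathcal U_i)^\top\mathcal G^{-1}\psi(z).
\]
The standard computation for orthogonal series estimators gives
\cite[Theorems 1.2 and 4.1]{BBRRS}, without the condition on the eigenvalues of
$\mathcal G$ imposed there.

\begin{theorem}
If $|v|\le A_0$ and $\operatorname{Var}[\mathcal V\mid\mathcal U]\le\sigma_0^2$,
then
\[
 E\norm{\tilde v-v}_{L^2(\mu)}^2\le(\sigma_0^2+A_0^2)\frac qM
 +\inf_{w\in\spn\{\psi_1,\dots,\psi_q\}}\norm{w-v}_{L^2(\mu)}^2 .
\]
\end{theorem}

\begin{proof}
The entries of $\varphi=\mathcal G^{-1/2}\psi$ form an orthonormal basis of the
span, and $\tilde v=\sum_j\hat a_j\varphi_j$ with
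$\hat a_j=M^{-1}\sum_i\mathcal V_i\varphi_j(\mathcal U_i)$. Each $\hat a_j$ has
mean $\langle v,\varphi_j\rangle$ and variance at most
$M^{-1}E[\mathcal V^2\varphi_j(\mathcal U)^2]\le(\sigma_0^2+A_0^2)/M$. Apply
Pythagoras' theorem.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:davie}}\label{app}

We follow the method of \cite{Davie}. Replacing $F$ by $F/K$ and $\bZ$ by
$(KZ,K^2\ZZ)$, we may assume $K=1$. Let $\varpi$ be a control for the remainder
\eqref{eq:davie}, and put $\omega(v,w)=\norm\bZ_{[v,w]}^p+\eta\varpi(v,w)$,
with $\eta>0$ so small that $\omega(I)^{1/p}\le2\eps$. Let $\rho<\infty$ be the
least constant such that $|R|\le\rho\,\omega^{3/p}$ on $I$, and put
$a=2\eps\rho$.

Fix $[v,w]\subset I$ and write $z=\omega(v,w)^{1/p}\le2\eps<1$. For
$r\in[v,w]$, \eqref{eq:davie} gives
\begin{equation}\label{eq:app}
 |Y_{v,r}-F(Y_v)Z_{v,r}|\le(1+a)z^2,\qquad|Y_{v,r}|\le(2+a)z .
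\end{equation}
By Chen's relation,
\[
 R_{v,w}-R_{v,r}-R_{r,w}=U\,Z_{r,w}
 +\big(F^{[2]}(Y_r)-F^{[2]}(Y_v)\big)\ZZ_{r,w},
\]
where $U=F(Y_r)-F(Y_v)-DF(Y_v)[F(Y_v)Z_{v,r}]$. With
$\bar D=\int_0^1DF(Y_v+\theta Y_{v,r})\,d\theta$ we can write
\[
 U=\bar D\big[Y_{v,r}-F(Y_v)Z_{v,r}\big]
 +\big(\bar D-DF(Y_v)\big)\big[F(Y_v)Z_{v,r}\big].
\]
By convexity, $|\bar D|\le1$ and $|\bar D-DF(Y_v)|\le|Y_{v,r}|$, so
\eqref{eq:app} gives $|U|\le(3+2a)z^2$. Moreover, $F^{[2]}$ is $2$-Lipschitz on
the convex set. Therefore
\[
 |R_{v,w}-R_{v,r}-R_{r,w}|\le(3+2a)z^3+2(2+a)z^3=(7+4a)z^3 .
\]
By continuity and superadditivity, we can choose $r$ with
$\omega(v,r)=\omega(r,w)\le\frac12\omega(v,w)$. Then
$|R_{v,w}|\le(2^{1-3/p}\rho+7+4a)z^3$. Since $2^{1-3/p}=1-22\eps$, the
minimality of $\rho$ gives $22\eps\rho\le7+4a$. This says $11a\le7+4a$, that
is, $a\le1$. Now \eqref{eq:app} with $r=w$ yields
$|Y_{v,w}|\le3\,\omega(v,w)^{1/p}$. Let $\eta\to0$. \qed

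\end{document}
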